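\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\rmm}{\mathrm{m}}
\newcommand{\hl}{\hat\ell}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
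\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\title{Sharp Airy Asymptotics for Matrix Sums and Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the spectrum of a sum of $n$ randomly rotated $N\times N$ Hermitian matrices with prescribed eigenvalues, and a random irreducible component of a tensor product of $n$ irreducible representations of $\mathcal U(N)$. For fixed $n$ and every regular upper edge, we expand the law of the largest particle about the Tracy--Widom distribution to all orders in $N^{-2/3}$. The first correction is explicit and never vanishes. The total variation distance between the first $r$ particles and the first $r$ points of the Airy point process (rounded to the lattice in the discrete model) is of exact order $N^{-2/3}$. The results hold for all $n$ above the threshold conjectured by Ahn. The proof bounds supersymmetric lifts along a contour which depends on the spectra through one real number only.
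\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}

Fix $n\ge2$. This article concerns two random configurations $\ell=(\ell_1\ge\dots\ge\ell_N)$, each built from $n$ deterministic configurations $\ell^{(1)},\dots,\ell^{(n)}$. We label the models by $\theta\in\{0,1\}$.
\begin{itemize}
\item \emph{Sums} ($\theta=0$). Here $\ell$ is the spectrum of $\sum_{i=1}^n U_i\diag(\ell^{(i)})U_i^*$, where the $U_i$ are independent and Haar distributed on $\mathcal U(N)$.
\item \emph{Tensor products} ($\theta=1$). Let $V_\lambda$ be the irreducible representation of $\mathcal U(N)$ with signature $\lambda$, and let $V=V_{\lambda^{(1)}}\otimes\dots\otimes V_{\lambda^{(n)}}=\bigoplus_\lambda V_\lambda^{\oplus c_\lambda}$. Choose $\lambda$ with probability $c_\lambda\dim V_\lambda/\dim V$. Put $\ell_j=\frac1N(\lambda_j+\frac{N+1}2-j)$, and define $\ell^{(i)}$ from $\lambda^{(i)}$ in the same way.
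\end{itemize}

Their limit shapes are the free convolution \cite{V91} and the quantized free convolution \cite{BG15}. Ahn \cite{Ahn} proved that the largest particles converge to the Airy point process when each limiting input measure is repeated sufficiently many times, and also for sums of two matrices with certain Jacobi limits. Ji and Park \cite{JP} proved the Tracy--Widom limit, for unitary and orthogonal rotations, when the limiting input densities have edge exponents in $(-1,1)$ and are approached at rate $N^{-1+o(1)}$. Neither of these limit theorems gives a rate of convergence.

More is known for determinantal ensembles. The rate $N^{-2/3}$ holds for the GUE and the complex Wishart ensemble \cite{JM,EK}. Bornemann \cite{Bor} expanded these laws to high order and found that the corrections are combinations of derivatives of the limit law with polynomial coefficients. Liu, Mao and Zhang \cite{LMZ} obtained expansions to all orders for one-cut regular unitary ensembles. These arguments start from a correlation kernel, which is not available in our models. For Wigner matrices, Schnelli and Xu \cite{SX} obtained the rate $N^{-1/3+\varepsilon}$ by a comparison method.

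We determine the exact rate, and the whole asymptotic expansion, in both of the models above.

\subsection{Main Results: Expansion and Rate}

Set
\[ g(u)=u\quad(\theta=0),\qquad g(u)=2\sinh(u/2)\quad(\theta=1),\qquad \kappa=g'/g, \]
so that $\kappa'=-1/g^2$. Let $\rmm^{(i)}$ be the empirical measure of $\ell^{(i)}$ if $\theta=0$, and Lebesgue measure on $\bigcup_j[\ell^{(i)}_j-\frac1{2N},\ell^{(i)}_j+\frac1{2N}]$ if $\theta=1$. Write $G_\mu(x)=\int\frac{d\mu(t)}{x-t}$ and $E_+(\mu)=\sup\supp\mu$. The function $G_{\rmm^{(i)}}$ maps $(E_+(\rmm^{(i)}),\infty)$ bijectively onto $(0,\infty)$. Call its inverse $\omega_i$, and put
\[ A(u)=\omega_1(u)+\dots+\omega_n(u)-(n-1)\kappa(u). \]

\begin{definition}
Let $\delta>0$. The inputs are \emph{$\delta$-regular} if $|\ell^{(i)}_j|\le1/\delta$ for all $i,j$, and $A$ has a critical point $\fz\ge\delta$ with $\omega_i(\fz)\ge E_+(\rmm^{(i)})+\delta$ for all $i$.
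\end{definition}

This is a condition at fixed $N$. It allows atoms, gaps and subcritical outliers, and it does not require the inputs to converge. By Lemma \ref{lem:crit}, $\fz$ is unique and $A''(\fz)$ is positive and of order one. Define
\[ \sigma=\big(A''(\fz)/2\big)^{1/3},\qquad h=\sigma^{-1}N^{-1/3},\qquad \xi_j=N^{2/3}\,\frac{\ell_j-A(\fz)}{\sigma}. \]
The $\xi_j$ lie in a set $\X$, which is $\R$ if $\theta=0$ and a translate of $h\Z$ if $\theta=1$. Let $\X'=\X+\theta h/2$. Let $\fa_1>\fa_2>\cdots$ be the Airy point process, $K_{\Ai}$ its kernel, and $F(s)=\PP(\fa_1\le s)$. We write $\cS\omega=\omega'''/\omega'-\frac32(\omega''/\omega')^2$ for the Schwarzian derivative.

\begin{theorem}\label{thm:exp}
Fix $n\ge2$, $\delta>0$ and $m\ge0$. For $N\ge N_0$ and all $\delta$-regular inputs in either model,
\begin{equation}\label{eq:main}
\sup_{s\in\X'}\Big|\PP(\xi_1\le s)-F(s)-\sum_{j=1}^m h^{2j}\,\cD_jF(s)\Big|\le CN^{-2(m+1)/3}.
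\end{equation}
Each $\cD_j$ is a linear combination of boundedly many operators $s^a\partial_s^b$, with $a,b\le C$, $b\ge1$ and coefficients bounded by $C$. The first is $\cD_1=\mathsf a\,s^2\partial_s+\mathsf b\,\partial_s^2$, where, with all derivatives taken at $\fz$,
\begin{equation}\label{eq:ab}
\mathsf a=\frac1{36}\Big(\frac{A'''}{A''}\Big)^2-\frac{A''''}{60A''},\qquad
\mathsf a-\mathsf b=\frac1{72}\Big(\frac{A'''}{A''}\Big)^2+\frac\theta{12}-\frac1{12}\sum_{i=1}^n\Big(\cS\omega_i+\frac\theta2\Big).
\end{equation}
Moreover $\mathsf a-\mathsf b\ge c$, and no other centering or scaling improves the rate:
\begin{equation}\label{eq:lower}
\inf_{a_1>0,\ a_0\in\R}\ \sup_{s\in\X'}\big|\PP(\xi_1\le s)-F(a_1s+a_0)\big|\ge cN^{-2/3}.
\end{equation}
The constants $N_0,C,c>0$ depend only on $n,\delta,m$.
\end{theorem}

Let $[x]$ be the point of $\X$ nearest to $x$, so that $[x]=x$ for sums. Let $\rho_k$ be the $k$th correlation function of $\{\xi_j\}$, with respect to Lebesgue measure if $\theta=0$ and $h$ times counting measure if $\theta=1$.

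\begin{theorem}\label{thm:tv}
Fix $n\ge2$, $\delta>0$ and $r\ge1$. There are $N_0,C,c>0$ such that for $N\ge N_0$ and all $\delta$-regular inputs in either model,
\[ cN^{-2/3}\le d_{\mathrm{TV}}\big((\xi_1,\dots,\xi_r),([\fa_1],\dots,[\fa_r])\big)\le CN^{-2/3}. \]
Also $\rho_r(x)=\det[K_{\Ai}(x_a,x_b)]_{a,b=1}^r+O(N^{-2/3})$, uniformly for $x_1,\dots,x_r\in\X$ bounded from below.
\end{theorem}

\begin{remark}
For tensor products the atoms of $\xi_1$ have size of order $N^{-1/3}$. This is why midpoints and rounding appear in the statements.
\end{remark}

\begin{remark}
As a check on \eqref{eq:ab}, the GUE formally corresponds to $\theta=0$ and $A(u)=u+1/u$, with no Schwarzian terms. This gives $\mathsf a=\frac1{20}$ and $\mathsf b=-\frac3{40}$, the values in \cite{Bor,LMZ}.
\end{remark}

\subsection{Main Results: The Number of Inputs}

For a compactly supported probability measure $\mu$ (of density at most $1$ if $\theta=1$) and $u=G_\mu(x)$ with $x>E_+(\mu)$, put
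\[ \nu_\mu(u)=1+\frac{g(u)^2}{G_\mu'(x)},\qquad \tau_*(\mu)=\frac1{\sup\nu_\mu}. \]
The function $\nu_\mu$ is analytic and tends to $0$ as $u\to0$. It is nondecreasing, by Lemma \ref{lem:crit} and approximation.

\begin{corollary}\label{cor}
Suppose that the inputs are uniformly bounded, that $\rmm^{(i)}\to\mu_i$ weakly, and that $E_+(\rmm^{(i)})\to E_+(\mu_i)$. If $\sum_i\nu_{\mu_i}(u)>1$ at some $u$ where all terms are defined, then the conclusions of Theorems \ref{thm:exp} and \ref{thm:tv} hold. In particular they hold if $\mu_1=\dots=\mu_n=\mu$ and $n>\tau_*(\mu)$.
\end{corollary}

The thresholds in \cite{Ahn} are the values of $1/\nu_\mu$ at a point $x$ four diameters to the right of the support. The range $n>\tau_*(\mu)$ is the one conjectured in \cite[Remark 5.2]{Ahn}; for sums with $n<\tau_*(\mu)$ the limit has no square root edge \cite[Remark 5.4]{Ahn}. For example, if $\theta=0$ and $\mu=\frac12(\delta_{-1}+\delta_1)$, then $\nu_\mu=1/(1+x^2)$, and the condition $n\ge82$ becomes $n\ge3$. For sums, a density with edge exponent in $(-1,1)$ has $\sup\nu_\mu=1$. Thus the corollary contains Theorems 1.1--1.4 of \cite{Ahn} and the unitary case of the limit theorem of \cite{JP}. We do not treat growing $n$, critical edges, or orthogonal rotations.

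\subsection{Supersymmetric Lifts}

We start from Ahn's idea of expressing exponential moments through supersymmetric lifts, which builds on \cite{BC,MJ}. A limit theorem needs these moments only at real frequencies of order $N^{2/3}$. To obtain our error terms we invert the Laplace transform exactly, and this requires bounds at all complex frequencies. Steepest descent for a single lift is poorly suited to this, since its saddle points can run into the input spectrum.

We instead write each lift as a pairing $\langle\phi(u),\psi(v)\rangle$, where $\psi'=NH\psi$, $\phi'=-NH\phi$, and $H(u)$ is a constant self-adjoint matrix plus $\kappa(u)$ times a rank one projection. Along the curve
\begin{equation}\label{eq:Sigma}
\Sigma=\big\{u:\ |g(u)|=g(\fz)\,e^{\kappa(\fz)(\Re u-\fz)}\big\},
\end{equation}
the Hermitian part of $H(u)\,du$ is exactly $H(\fz)\,d\Re u$. This makes $\Sigma$ a descent contour for arbitrary inputs, and it is the main new ingredient. For $\theta=0$, $\Sigma$ is a dilation of Szeg\H{o}'s curve $|ue^{1-u}|=1$.

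\subsection{Outline}

Section \ref{sec:lifts} contains the exact formulas. Section \ref{sec:asy} estimates the lifts near $\fz$ and along $\Sigma$, and proves Corollary \ref{cor}. Section \ref{sec:corr} expands the correlation functions of order up to $2(\log N)^2$ and sums them. The theorems are proved in Section \ref{sec:proofs}. Appendix \ref{app} collects the facts which concern only the Airy point process.

\begin{notation}
Inputs are $\delta$-regular and $N$ is large. Constants $C,c>0$ may change from line to line; they depend on $n$, $\delta$ and other fixed parameters such as the order of an expansion. We write $f\asymp f'$ for $cf'\le f\le Cf'$, $B_r(z)$ for an open disc, $x_\pm=\max(\pm x,0)$, and
\[ \Delta(v)=\prod_{a<b}g(v_a-v_b),\qquad \cC(v,u)=\det\Big[\frac1{v_a-u_b}\Big]. \]
Cauchy's identity reads $\det[1/g(v_a-u_b)]=\Delta(v)\Delta(-u)/\prod_{a,b}g(v_a-u_b)$.
\end{notation}

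\section{Supersymmetric Lifts}\label{sec:lifts}

The main result of this section is Proposition \ref{prop:moment}, a formula for the Laplace transforms of the correlation measures. Regularity is not used here.

\subsection{A Differential System}

Fix one input and drop the superscript $(i)$. Put $d=\theta/(2N)$, $\hl_j=\ell_j+d$ and $P(x)=\prod_j(x-\ell_j)$. Let $\pi_j=1/N$ if $\theta=0$. If $\theta=1$, take the Perelomov--Popov weights (see \cite{BG15})
\[ \pi_j=\frac1N\prod_{l\ne j}\Big(1+\frac1{N(\ell_j-\ell_l)}\Big). \]
The numbers $N(\ell_j-\ell_l)$ are then distinct nonzero integers, and $\prod_{k=2}^N(1-1/k)=1/N$. So in both models either $\pi_j=0$ or $\pi_j\ge N^{-2}$. Partial fractions give
\begin{equation}\label{eq:Gt}
\widetilde G(x):=\sum_j\frac{\pi_j}{x-\hl_j}=
\begin{cases} P'(x)/(NP(x))=G_\rmm(x),&\theta=0,\\ P(x+d)/P(x-d)-1=e^{G_\rmm(x)}-1,&\theta=1,\end{cases}
\end{equation}
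and hence $\sum_j\pi_j=1$.

We work with vectors indexed by $\{j:\pi_j>0\}$, with the \emph{bilinear} form $\langle x,y\rangle=\sum\pi_jx_jy_j$ and the norm $\|x\|^2=\langle\bar x,x\rangle$. Let $\Pi x=\langle\one,x\rangle\one$, where $\one=(1,\dots,1)$, and
\[ H(u)=\diag(\hl)+\big(\kappa(u)-\theta/2\big)\Pi. \]
Note that $\kappa(u)-\theta/2$ equals $1/u$ or $1/(e^u-1)$. Define
\begin{equation}\label{eq:psiphi}
\psi_j(v)=\oint\frac{e^{Nvx}}{P(x+d)(x-\hl_j)}\frac{dx}{2\pi\bi},\qquad
\phi_j(u)=\int^*e^{-Nuy}\,\frac{P(y-d)}{y-\hl_j}\qquad(\Re u>0).
\end{equation}
The contour encloses all poles. The symbol $\int^*$ means $N\int_{\hl_1}^\infty dy$ if $\theta=0$, and the sum over $y\in\hl_1+N^{-1}\Z_{\ge0}$ if $\theta=1$.

Both vectors have positive entries on $(0,\infty)$; for $\psi$ this holds because $\psi_j(v)$ is a divided difference of $x\mapsto e^{Nvx}$. Since
\[ \phi_j(u)=\prod_{l\ne j}\big(-N^{-1}\partial_u-\hl_l\big)\,\frac{e^{-N\ell_1u}}{g(u)}, \]
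the function $g^N\phi$ extends to an entire function. If $\theta=1$, then $g^N\phi$ and $g^{-N}\psi$ are $2\pi\bi$-periodic. For $\psi$ this uses that the poles in \eqref{eq:psiphi} are simple when $\pi_j>0$ and lie in $N^{-1}(\Z+N/2)$.

\begin{lemma}\label{lem:system}
We have $\psi'=NH\psi$ and $\phi'=-NH\phi$. There is a polynomial $\Lambda_v$ of degree less than $N$, with $\Lambda_v(\ell_j)=e^{Nv\ell_j}$ for $1\le j\le N$, such that
\begin{equation}\label{eq:pair}
\langle\phi(u),\psi(v)\rangle=e^{N\hl_1(v-u)}+g(v-u)\,\Lambda_v(-N^{-1}\partial_u)\frac{e^{-N\hl_1u}}{g(u)}.
\end{equation}
In particular $\langle\phi(u),\psi(u)\rangle=1$.
\end{lemma}

\begin{proof}
Let $\psi_*,\phi_*$ be the expressions \eqref{eq:psiphi} without the factors $(x-\hl_j)^{-1}$ and $(y-\hl_j)^{-1}$. Then $\psi_j'=N(\hl_j\psi_j+\psi_*)$ and $\phi_j'=-N(\hl_j\phi_j+\phi_*)$. Insert \eqref{eq:Gt} into $\langle\one,\psi\rangle$ and $\langle\one,\phi\rangle$. If $\theta=0$, integration by parts gives $v\psi_*$ and $u\phi_*$. If $\theta=1$, a shift by $2d$ gives $(e^v-1)\psi_*$ and $(e^u-1)\phi_*$. No boundary term occurs, because $P(\ell_1)=0$. This proves the differential equations.

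Put $\Gamma(x,y)=\frac{P(y)-P(x)}{(y-x)P(x)}$ and $\Lambda_v(y)=\oint e^{Nvx}\Gamma(x,y)\frac{dx}{2\pi\bi}$. This polynomial has the stated degree and values. By \eqref{eq:Gt},
\[ \frac{P(y-d)}{P(x+d)}\sum_j\frac{\pi_j}{(x-\hl_j)(y-\hl_j)}=
\begin{cases}-N^{-1}(\partial_x+\partial_y)\Gamma(x,y),&\theta=0,\\ \Gamma(x-d,y-d)-\Gamma(x+d,y+d),&\theta=1.\end{cases} \]
So $\langle\phi(u),\psi(v)\rangle$ equals, respectively,
\[ \int^*e^{-Nuy}\big(v\Lambda_v(y)-N^{-1}\Lambda_v'(y)\big),\qquad \int^*e^{-Nuy}\big(e^{v/2}\Lambda_v(y-d)-e^{-v/2}\Lambda_v(y+d)\big). \]
Integration or summation by parts gives \eqref{eq:pair}.
\end{proof}

\subsection{Contour Integral Formula}

Restore the index $i$, and set
\[ K_i(v,u)=\frac{\langle\phi^{(i)}(u),\psi^{(i)}(v)\rangle}{g(v-u)}\quad(1\le i\le n),\qquad K_0(v,u)=\frac{g(v)^N}{g(u)^N\,g(v-u)}. \]
For $v,u\in\C^k$, write $\det K_i=\det[K_i(v_a,u_b)]_{a,b=1}^k$ and
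\[ \cI(v,u)=\det K_0\,\prod_{i=1}^n\frac{\det K_i}{\det K_0}. \]
The ratios $\det K_i/\det K_0$ are our lifts; for $\theta=0$ they belong to the family constructed in \cite{Ahn}. They are holomorphic on $\{\Re v_a>0\}\times\C^k$, and $2\pi\bi$-periodic in each variable if $\theta=1$. Indeed $K_i/K_0$ has these properties, and $\det K_i$ vanishes on the zeros of the factor $\Delta(v)\Delta(-u)$ in Cauchy's identity.

The next statement is a version of \cite[Theorems 1.6 and 1.7]{Ahn} for distinct indices.

\begin{proposition}\label{prop:moment}
Let $\gamma$ be a positively oriented simple closed curve around $0$, contained in $\{|\Im u|<\pi\}$ if $\theta=1$. If $k\le N$ and $\Re c_a>\operatorname{diam}\gamma$ for all $a$, then
\[ \E\sum_{j_1,\dots,j_k\ \mathrm{distinct}}\ \prod_{a=1}^ke^{Nc_a\ell_{j_a}}=\oint_{\gamma^k}\cI(u+c,u)\,\frac{du}{(2\pi\bi)^k}. \]
\end{proposition}

\begin{proof}
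By continuity and analyticity, we may assume that each input has distinct entries and that the $c_a$ are distinct reals. We may then shrink the contours to small circles of distinct radii.

Let $\chi_\ell(\zeta)$ be the multiple of $\det[e^{N\zeta_a\ell_b}]_{a,b=1}^N/\Delta(\zeta)$ with $\chi_\ell(0)=1$, extended continuously in $\ell$. It is the Harish-Chandra--Itzykson--Zuber integral if $\theta=0$, and the normalized character if $\theta=1$. Therefore $S:=\E\chi_\ell=\prod_i\chi_{\ell^{(i)}}$.

Take distinct $\zeta_1,\dots,\zeta_N$ near $0$. For a tuple $\mathbf j$ of distinct indices, let $\zeta^{\mathbf j}$ be obtained by replacing each $\zeta_{j_a}$ with $v_a=\zeta_{j_a}+c_a$. Expanding the alternant in $\chi_\ell$ shows that
\begin{equation}\label{eq:eigen}
\frac1{S(\zeta)}\,\E\Big[\chi_\ell(\zeta)\sum_{\mathbf j}\prod_ae^{Nc_a\ell_{j_a}}\Big]=\sum_{\mathbf j}\frac{(\Delta S)(\zeta^{\mathbf j})}{(\Delta S)(\zeta)}
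=\sum_{\mathbf j}\det[f^0_{j_b}(v_a)]^{1-n}\prod_{i=1}^n\det[f^i_{j_b}(v_a)].
\end{equation}
The second equality is Cramer's rule. Here $f^i_j$ is the element of $\mathcal V_i=\operatorname{span}\{e^{N\ell^{(i)}_bv}\}_b$ with $f_j^i(\zeta_l)=\delta_{jl}$, and $f^0_j(v)=\prod_{l\ne j}g(v-\zeta_l)/g(\zeta_j-\zeta_l)$.

By \eqref{eq:pair}, the principal part of $K_i(v,u)$ at $u=0$ is $\Lambda^{(i)}_v(-N^{-1}\partial_u)u^{-1}$. Define $K_i^\zeta$ by replacing this principal part with $\sum_jf^i_j(v)/(u-\zeta_j)$. Put
\[ K_0^\zeta(v,u)=\frac1{g(v-u)}\prod_l\frac{g(v-\zeta_l)}{g(u-\zeta_l)}, \]
and form $\cI^\zeta$ from these kernels. As above, $\det K_i^\zeta/\det K_0^\zeta$ is holomorphic for $u$ near $0$ and $v$ near $c$. So $\cI^\zeta(u+c,u)$ is a holomorphic multiple of $\Delta(-u)/\prod_{a,l}g(u_a-\zeta_l)$. Its residue at $(\zeta_{j_1},\dots,\zeta_{j_k})$ vanishes if two indices agree, and otherwise is the $\mathbf j$th term on the right of \eqref{eq:eigen}. Thus \eqref{eq:eigen} equals the integral of $\cI^\zeta$.

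Now let $\zeta\to0$. The sum $\sum_jf^i_j(v)/(u-\zeta_j)$ is the value at $v$ of the element of $\mathcal V_i$ which interpolates $t\mapsto1/(u-t)$ at the points $\zeta_j$. The Wronskian of $\mathcal V_i$ does not vanish, so this element tends to the $f\in\mathcal V_i$ with the same $(N-1)$-jet at $0$ as $1/(u-t)$. Every $f\in\mathcal V_i$ satisfies $f(v)=\Lambda_v^{(i)}(N^{-1}\partial)f(0)$. The limit is therefore $\Lambda^{(i)}_v(-N^{-1}\partial_u)u^{-1}$. Hence $\cI^\zeta\to\cI$ uniformly on the contours.
\end{proof}

\section{Asymptotics of Lifts}\label{sec:asy}

This section has two main results: a complete expansion near $\fz$ (Proposition \ref{prop:local}) and a bound along all of $\Sigma$ (Proposition \ref{prop:global}). We omit $i$ when only one input is involved.

\subsection{The Critical Point}

For $u>0$ the matrix $H(u)$ is self-adjoint. By \eqref{eq:Gt} it has the eigenvalue $\omega(u)$, with a positive unit eigenvector $\se(u)$ whose entries are proportional to $(\omega(u)-\hl_j)^{-1}$. All other eigenvalues are at most $\hl_1=E_+(\rmm)$, because $\Pi$ has rank one. Put $D=\omega-H$, and let $D^{-1}$ be its inverse on $\se^\perp$, extended by $D^{-1}\se=0$.

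\begin{lemma}\label{lem:crit}
The functions $\nu_i=\nu_{\rmm^{(i)}}$ are nonnegative and nondecreasing, and $g^2A'=\sum_i\nu_i-1$. For $\delta$-regular inputs, $\fz$ is the only positive critical point of $A$, and $\fz\asymp A''(\fz)\asymp1$. Moreover
\begin{equation}\label{eq:q}
q_i:=\|\se^{(i)\prime}(\fz)\|^2=-\frac16\Big(\cS\omega_i(\fz)+\frac\theta2\Big),\qquad \sum_iq_i\asymp1.
\end{equation}
\end{lemma}

\begin{proof}
Since $\kappa'=-1/g^2$, we have $d\omega/d\kappa=1-\nu$, which gives the formula for $A'$. Perturbation theory in the decreasing parameter $\kappa$ gives
\[ \frac{d\omega}{d\kappa}=\langle\one,\se\rangle^2,\qquad\frac{d\se}{d\kappa}=\langle\one,\se\rangle D^{-1}\one,\qquad\frac{d^2\omega}{d\kappa^2}=2\langle\one,\se\rangle^2\langle\one,D^{-1}\one\rangle\ge0. \]
So $\nu$ is nondecreasing, and it is the squared norm of the projection of $\one$ onto $\se^\perp$.

Regularity gives $\delta\le\fz\le1/\delta$ and $\delta\le\omega(\fz)-\hl_j\le C$. At $\fz$, the entries of $\se$ and the nonzero eigenvalues of $D$ are therefore of order one. Hence $d^2\omega_i/d\kappa^2\asymp\nu_i\asymp q_i$. Since $\sum_i\nu_i(\fz)=1$, we obtain $A''(\fz)\asymp\sum_iq_i\asymp1$. Uniqueness follows from the monotonicity of $g^2A'$.

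Finally, partial fractions and \eqref{eq:Gt} give
\[ \langle\se(u),\se(v)\rangle^2=\frac{g(v-u)^2\,\omega'(u)\,\omega'(v)}{(\omega(v)-\omega(u))^2}. \]
At $u=\fz$, the coefficient of $(v-\fz)^2$ is $-q_i$ on the left and $\frac\theta{12}+\frac16\cS\omega_i$ on the right.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The functions $\omega_i$ and $\nu_i$ converge to $G_{\mu_i}^{-1}$ and $\nu_{\mu_i}$ on $(0,u]$. Fix $u_0\in(0,u)$ with $\sum_i\nu_{\mu_i}(u_0)<1$. For large $N$ we have $A'(u_0)<0<A'(u)$, so there is a critical point $\fz\in(u_0,u)$. Also $\omega_i(\fz)\ge\omega_i(u)\to G_{\mu_i}^{-1}(u)>E_+(\mu_i)$. The inputs are thus $\delta$-regular for a fixed $\delta$.
\end{proof}

\subsection{Expansion near the Critical Point}

The spectral gap of $H(\fz)$ is at least $\delta$. So $\omega$, $\se$ and $D^{-1}$ extend holomorphically, with uniform bounds, to a disc of fixed radius around $\fz$. We keep the normalization $\langle\se,\se\rangle=1$.

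\begin{proposition}\label{prop:local}
There is a constant $r_0>0$ such that for $u,v\in B_{r_0}(\fz)$,
\begin{equation}\label{eq:norms}
\frac{\|\psi(v)\|}{\|\psi(\fz)\|}\le C\big|e^{N\int_\fz^v\omega}\big|,\qquad
\frac{\|\phi(u)\|}{\|\phi(\fz)\|}\le C\big|e^{-N\int_\fz^u\omega}\big|,\qquad \|\phi(\fz)\|\,\|\psi(\fz)\|\le C,
\end{equation}
and, for every fixed $M\ge1$,
\begin{equation}\label{eq:beta}
\beta(v,u):=e^{-N\int_u^v\omega}\langle\phi(u),\psi(v)\rangle=\sum_{j<M}N^{-j}\beta_j(v,u)+N^{-M}\widetilde\beta_M(v,u).
\end{equation}
The functions $\beta_j$ and $\widetilde\beta_M$ are holomorphic and bounded by $C$. We have $\beta_0=\langle\se(u),\se(v)\rangle$ and $\beta_j(u,v)=(-1)^j\beta_j(v,u)$. All of them except $\beta_0$ vanish for $u=v$.
\end{proposition}

\begin{proof}
We use an adiabatic expansion, with positivity to select the dominant solution. Let
\[ Y(v)=e^{-N\int_\fz^v\omega}\,\frac{\psi(v)}{\langle\se(\fz),\psi(\fz)\rangle}=\alpha\se+\eta,\qquad\langle\se,\eta\rangle=0. \]
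Then $Y'=-NDY$, $\alpha(\fz)=1$, and
\[ \alpha'=\langle\se',Y\rangle=\langle\se',\eta\rangle,\qquad\eta'=-ND\eta-\langle\se',\eta\rangle\se-\alpha\se'. \]

\textbf{Step 1.} We show that $Y$ is bounded. On $B_{4r_0}(\fz)$ we have $D=D(\fz)+O(r_0)$ and $|\langle\se(\fz),\eta\rangle|\le Cr_0\|\eta\|$. Take $r_0$ small. Along a unit speed segment in this disc with $|\arg\dot v|\le\pi/6$, we get
\begin{equation}\label{eq:diss}
\frac d{dt}\|\eta\|\le-cN\|\eta\|+C|\alpha|,\qquad|\dot\alpha|\le C\|\eta\|.
\end{equation}
On the real diameter, $Y_j>0$ and $|\se_j'|\le C\se_j$. Hence $|\alpha'|\le C\alpha$ and $\alpha\asymp1$ there. Since $\pi_j\ge N^{-2}$, we also have $\|Y\|\le N\langle\one,Y\rangle\le CN$ there. Integrating \eqref{eq:diss} from $\fz-3r_0$ to $\fz-2r_0$ gives $\|Y(\fz-2r_0)\|\le C$. Every point of $B_{r_0}(\fz)$ is reached from $\fz-2r_0$ by a segment with $|\arg\dot v|\le\pi/6$. So Gronwall's inequality gives $\|Y\|\le C$ on $B_{r_0}(\fz)$.

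\textbf{Step 2.} We expand $Y$. Since $\eta=-N^{-1}D^{-1}Y'$, we have
\[ Y=\se+N^{-1}\cT Y,\qquad\cT Y:=-D^{-1}Y'-\se\int_\fz^v\langle\se',D^{-1}Y'\rangle. \]
Iterating, with Cauchy estimates on shrinking discs, gives $Y=\sum_{j<M}N^{-j}\cT^j\se+O(N^{-M})$ on $B_{r_0/2}(\fz)$. The same argument, run from right to left, applies to
\[ \widetilde Y(u)=e^{N\int_\fz^u\omega}\,\frac{\phi(u)}{\langle\se(\fz),\phi(\fz)\rangle}, \]
and gives the same expansion with $-N$ in place of $N$. By Lemma \ref{lem:system},
\[ \beta(v,u)=\frac{\langle\widetilde Y(u),Y(v)\rangle}{\langle\widetilde Y(\fz),Y(\fz)\rangle}, \]
and the denominator is $1+O(1/N)$. After halving $r_0$, this proves \eqref{eq:norms}, \eqref{eq:beta} and the symmetry of the $\beta_j$.

Lastly, $\beta=\beta_0=1$ on the diagonal. We may therefore subtract $\frac12(\beta_j(u,u)+\beta_j(v,v))$ from each $\beta_j$ with $j\ge1$. This changes the sum by $O(N^{-M})$ and preserves the symmetry.
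\end{proof}

\subsection{Bounds along the Level Line}

We first describe the curve \eqref{eq:Sigma}, restricted to $|\Im u|\le\pi$ if $\theta=1$. Since $|g(x+\bi y)|^2=g(x)^2+|g(\bi y)|^2$, its equation is
\[ |g(\bi y)|^2=V(x):=g(\fz)^2e^{2\kappa(\fz)(x-\fz)}-g(x)^2. \]
Strict concavity of $\log g$ shows that $V>0$ on $[0,\infty)\setminus\{\fz\}$. On $(-\infty,0]$ the function $V$ increases and has one zero, which lies in $(-\fz,0)$. If $\theta=1$, then $\kappa(\fz)>\frac12$, so $g(\fz)^2e^{2\kappa(\fz)(x-\fz)}/(g(x)^2+4)$ increases to infinity. Hence $V-4$ changes sign exactly once, at a point $x^*>\fz$.

Thus $\Sigma_-=\Sigma\cap\{\Re u\le\fz\}$ is a simple loop around $0$. The set $\Sigma_+=\Sigma\cap\{\Re u\ge\fz\}$ consists of two conjugate graphs over the real axis. They are unbounded if $\theta=0$ and end at $x^*\pm\pi\bi$ if $\theta=1$. Since $\kappa'(\fz)<0$, the arcs of $\Sigma_+$ leave $\fz$ at angles $\pm\pi/4$, and those of $\Sigma_-$ at angles $\pm3\pi/4$. On $\Sigma$ we have $|g|\ge c$. The function $V'$ has at most two zeros, so for $x\ge\fz$ the part of $\Sigma$ with $\Re u\le x$ has length at most $Ce^{Cx}$.

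Define
\begin{align*}
\Theta_+(v)&=\Big|\frac{g(\fz)}{g(v)}\Big|^{N(n-1)}e^{-NA(\fz)(\Re v-\fz)}\prod_i\frac{\|\psi^{(i)}(v)\|}{\|\psi^{(i)}(\fz)\|},\\
\Theta_-(u)&=\Big|\frac{g(u)}{g(\fz)}\Big|^{N(n-1)}e^{NA(\fz)(\Re u-\fz)}\prod_i\frac{\|\phi^{(i)}(u)\|}{\|\phi^{(i)}(\fz)\|}.
\end{align*}
By \eqref{eq:norms},
\begin{equation}\label{eq:Thetaloc}
\Theta_\pm(u)\le C\Big|\exp\Big(\pm N\int_\fz^u(A-A(\fz))\Big)\Big|,\qquad u\in B_{r_0}(\fz).
\end{equation}

\begin{proposition}\label{prop:global}
For $u\in\Sigma_\pm$ and $X=|\Re u-\fz|$, we have $\Theta_\pm(u)\le C\exp(-cN\min(X,X^3))$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We treat bounded $X$. Along $\Sigma$ we have $\Re(\kappa(v)\,dv)=\kappa(\fz)\,d\Re v$. So the Hermitian part of $H(v)\,dv$ is $H(\fz)\,d\Re v$. Moving away from $\fz$, Lemma \ref{lem:system} gives
\[ d\log\|\psi\|\le N\omega(\fz)\,dX\ \text{ on }\Sigma_+,\qquad d\log\|\phi\|\le N\omega(\fz)\,dX\ \text{ on }\Sigma_-. \]
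Since $A(\fz)=\sum_i\omega_i(\fz)-(n-1)\kappa(\fz)$, the function $\Theta_\pm$ is nonincreasing in $X$ on $\Sigma_\pm$. In a small fixed disc around $\fz$, \eqref{eq:Thetaloc}, $A''(\fz)\asymp1$ and the angles above give $\Theta_\pm\le Ce^{-cNX^3}$. Together these prove the claim on any bounded range of $X$. Since $x^*\le C$, only the case $\theta=0$, with $v\in\Sigma_+$ large, remains.

\textbf{Step 2.} In that case $|v|=\fz\,e^{\Re v/\fz-1}$. Fix a small $\varepsilon>0$. For one input and $x\in[\ell_N,\ell_1]$, let $\mathsf w(x)=\rmm([x-\varepsilon,x+\varepsilon])$. From
\[ \fz=G_\rmm(\omega(\fz))\ge\frac{\mathsf w(x)}{\omega(\fz)-x+\varepsilon}+c\,(1-\mathsf w(x)) \]
we get
\begin{equation}\label{eq:mass}
x+\mathsf w(x)/\fz\le\omega(\fz)+\varepsilon-c_1(1-\mathsf w(x)),
\end{equation}
with $c_1>0$ independent of $\varepsilon$. In \eqref{eq:psiphi}, take the contour at distance $1/|v|\le\varepsilon/2$ from $[\ell_N,\ell_1]$. At a point of the contour whose nearest point in this interval is $x$, we have $|P|\ge|v|^{-N\mathsf w(x)}(\varepsilon/2)^N$. Therefore
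\[ \|\psi(v)\|\le C^N|v|\,\sup_x\,\exp\big(N(x+\mathsf w(x)/\fz)\Re v\big). \]
As a divided difference, $\psi_j(\fz)\ge(N\fz)^Ne^{N\fz\ell_N}/N!\ge c^N$.

Some input has $\nu_i(\fz)\ge1/n$. This number is the variance of $\se_j(\fz)$ under $\pi$, and $\se_j(\fz)$ is a bounded Lipschitz function of $\ell_j$. So for this input $\sup_x\mathsf w(x)\le1-c_2$ for all small $\varepsilon$. Summing \eqref{eq:mass} over the inputs gives
\[ \Theta_+(v)\le C^N|v|^n\exp\big(N(n\varepsilon-c_1c_2)\Re v\big). \]
With $n\varepsilon\le c_1c_2/2$, this proves the claim for $X$ larger than a constant.
\end{proof}

\section{Correlation Functions at the Edge}\label{sec:corr}

The goal of this section is Proposition \ref{prop:sum}, an expansion of the law of the largest particles. We use the variables
\[ v_a=\fz+hz_a,\qquad u_a=\fz+hw_a,\qquad c_a=z_a-w_a,\qquad p_j=\sum_a(z_a^j-w_a^j), \]
and parameters
\[ 1\le L\le\log N,\qquad T=(\log N)^4,\qquad h_0=(\log N)^{-20}. \]
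The symbol $\int_\infty$ denotes integration of each $z_a$ over $1/L+\bi\R$ and of each $w_a$ over $-1/L+\bi\R$, upwards, against $\prod_adz_a\,dw_a/(2\pi\bi)^2$. The symbol $\int_T$ denotes its restriction to $|\Im z_a|,|\Im w_a|\le T$.

\subsection{Expansion of the Integrand}

Let $\widehat\cI=\cI\,e^{-NA(\fz)\sum_a(v_a-u_a)}$. Put $\beta^{(0)}=1$, $q_0=0$, and
\[ \cZ_i=\frac1{\cC(v,u)}\det\Big[\frac{\beta^{(i)}(v_a,u_b)}{g(v_a-u_b)}\Big],\qquad t_j=\frac{2A^{(j-1)}(\fz)}{j!\,A''(\fz)}. \]
Since $Nh^3=2/A''(\fz)$, near $\fz$ we have
\begin{equation}\label{eq:R}
\widehat\cI=h^{-k}\,\cC(z,w)\,e^{p_3/3}\,\cR,\qquad\cR=\exp\Big(\sum_{j\ge4}t_jh^{j-3}p_j\Big)\,\cZ_0^{1-n}\prod_{i=1}^n\cZ_i.
\end{equation}
Fix $M$, and replace the explicit powers of $N^{-1}$ in \eqref{eq:beta} by powers of $\sigma^3h^3$. We may then regard $\cR$ and $\cZ_i$ as functions of a free complex variable $h$, with $z,w$ and all other data held fixed.

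\begin{lemma}\label{lem:R}
For $k\le2(\log N)^2$ and $|z_a|,|w_a|\le2T$, the function $\cR$ is holomorphic and bounded by $C$ on $|h|\le h_0$. For $j<M$, the coefficient of $h^j$ in $\cR$ or $\cZ_i$ is a polynomial in $p_1,p_2,\dots$ which does not depend on $k$ or $M$. It has bounded coefficients, degree at most $4j$ in $(z,w)$, and no constant term if $j\ge1$. Under $(z,w)\mapsto(-w,-z)$ it is multiplied by $(-1)^j$. As a power series in $h$,
\begin{equation}\label{eq:Z2}
\cZ_i=1-\Big(\frac{q_i}2+\frac\theta{24}\Big)p_1^2h^2+O(h^3).
\end{equation}
\end{lemma}

\begin{proof}
The function $E(x,y)=\beta^{(i)}(\fz+x,\fz+y)/g(x-y)-1/(x-y)$ is holomorphic and bounded for $|x|,|y|\le r_0/2$ and $|h|\le h_0$. Let $\mathsf C=[1/(v_a-u_b)]$ and $\mathsf E=[E(hz_a,hw_b)]$, so that $\cZ_i=\det(1+\mathsf C^{-1}\mathsf E)$ at generic points. Cauchy's identity in size $k+1$, written as a Schur complement, gives
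\[ S(x,y):=\sum_{a,b}\frac{(\mathsf C^{-1})_{ba}}{(y-hw_b)(x-hz_a)}=\frac1{y-x}\Big[\exp\Big(\sum_{j\ge1}\frac{h^jp_j}j\big(x^{-j}-y^{-j}\big)\Big)-1\Big]. \]
Write the entries of $\mathsf E$ as Cauchy integrals over $|x|=r_0/2$ and $|y|=r_0/3$. Then
\begin{equation}\label{eq:trace}
\tr(\mathsf C^{-1}\mathsf E)^l=\oint\prod_{a=1}^lE(x_a,y_a)\,S(x_{a+1},y_a)\,\frac{dx_a\,dy_a}{(2\pi\bi)^2},\qquad x_{l+1}=x_1.
\end{equation}
On these circles $|S|\le CkTh_0=o(1)$. Hence $\log\cZ_i=\sum_l\frac{(-1)^{l-1}}l\tr(\mathsf C^{-1}\mathsf E)^l$ is holomorphic in $h$ and is $o(1)$. The exponent in \eqref{eq:R} is $O(kT^4h_0)=o(1)$. This proves the bound. Since $S=O(h)$, \eqref{eq:trace} also gives the description of the coefficients.

The substitution $(h,z,w)\mapsto(-h,-w,-z)$ exchanges $u$ and $v$ and fixes each $h^{j-3}p_j$. By the symmetry of the $\beta_j$, it fixes $\cZ_i$ modulo $h^{3M}$. This gives the parity statement. Finally,
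\[ S=\frac{hp_1}{xy}+\frac{h^2}2\Big(\frac{p_2+p_1^2}{x^2y}+\frac{p_2-p_1^2}{xy^2}\Big)+O(h^3). \]
Since $\beta_0=1-\frac12\langle\se(v)-\se(u),\se(v)-\se(u)\rangle$, we have $E=-(\frac{q_i}2+\frac\theta{24})(x-y)$ up to terms of order two in $(x,y)$ and terms of order $h^3$. This gives \eqref{eq:Z2}.
\end{proof}

We write $f_j$ for the coefficient of $h^j$ in $\cR$.

\subsection{Localization}

\begin{proposition}\label{prop:loc}
For $k\le2(\log N)^2$, the correlation function $\rho_k$ exists and is continuous on $(\X\cap(-L,\infty))^k$. On this set,
\[ \rho_k(x)=\int_T\cC(z,w)\,e^{p_3/3-\sum_ax_ac_a}\,\cR+O\Big(e^{-(\log N)^6}\prod_ae^{-x_a/L}\Big). \]
\end{proposition}

\begin{proof}
Let $\gamma_+$ be the following contour in the $v$-plane, oriented upwards. Its central part is the segment $\Re z=1/L$, $|\Im z|\le T$. From the ends of this segment it runs horizontally to the right until it meets $\Sigma_+$, which happens at $\Re z=(1+o(1))T$. Then it follows $\Sigma_+$. Define the loop $\gamma_-$ in the same way from $\Re w=-1/L$ and $\Sigma_-$.

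\textbf{Step 1.} We show that for $\Re v_a\ge\fz+h/L$ and $u_a\in\gamma_-$,
\begin{equation}\label{eq:crude}
|\widehat\cI(v,u)|\le N^{Ck^2}\prod_a(1+|g(v_a)|)^{nk}\,\Theta_+(v_a)\,\Theta_-(u_a).
\end{equation}
Since $|g(v_a-u_b)|\ge1/N$, we have $|\det K_i|\le k!\,N^k\prod_a\|\phi^{(i)}(u_a)\|\|\psi^{(i)}(v_a)\|$. If all factors of $\Delta(v)\Delta(-u)$ have modulus at least $cN^{-2}$, then \eqref{eq:crude} follows from Cauchy's identity and the last bound in \eqref{eq:norms}.

In general, replace $(v_a,u_a)$ with $(v_a+a\zeta,u_a+a\zeta)$, where $|\zeta|\le1/(kN)$. Each variable moves by at most $1/N$, in a region where $\|H\|\le C$. So each $\Theta_\pm$ changes by a bounded factor. The factors of $\Delta(v)\Delta(-u)$ have fewer than $k^2$ zeros $\zeta$ near this disc. We can therefore choose a circle in the disc, centered at $0$, which stays at distance $N^{-2}$ from all of them. The bound holds on this circle, and the maximum principle gives it at $\zeta=0$.

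\textbf{Step 2.} We estimate
\begin{equation}\label{eq:exact}
h^{-k}\int_{\gamma_+^k}\oint_{\gamma_-^k}\widehat\cI(v,u)\,e^{-\sum_ax_ac_a}\,\frac{du\,dv}{(2\pi\bi)^{2k}}.
\end{equation}
By \eqref{eq:R}, the central segments contribute the stated main term. For a point of $\gamma_\pm$, let $t\ge1/L$ denote $|\Re z|$ or $|\Re w|$. On the central segments $\Theta_\pm\le C$, by \eqref{eq:Thetaloc}. Elsewhere
\[ \Theta_\pm\le Ce^{-cT^2t}. \]
On the horizontal parts this follows from \eqref{eq:Thetaloc} and $\Re(t\pm\bi T)^3/3\le-T^2t/2$. On $\Sigma_\pm$ it follows from Proposition \ref{prop:global}, with $X=ht$ and $t\ge T/2$.

For $x_a>-L$ we have $|e^{-x_az_a}|\le e^{-x_a/L}e^{Lt}$ and $|e^{x_aw_a}|\le e^{Lt}$. Also $(1+|g(v_a)|)^{nk}\le C^ke^t$. By \eqref{eq:crude} and the length bound for $\Sigma$, the integral \eqref{eq:exact} converges absolutely. The part in which some variable is off its central segment is at most $N^{Ck^2}e^{-cT^2/L}\prod_ae^{-x_a/L}$. This is small enough, because $k^2\log N\le4(\log N)^5$ and $T^2/L\ge(\log N)^7$.

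\textbf{Step 3.} We show that \eqref{eq:exact} equals $\rho_k(x)$. Apply Proposition \ref{prop:moment} with $\gamma=\gamma_-$.

If $\theta=1$, Fourier inversion on the lattice gives \eqref{eq:exact} with each $v_a$ on a vertical segment of length $2\pi$ far to the right. The integrand is $2\pi\bi$-periodic in $v_a$, since $\det K_0$ and the exponential each acquire the factor $(-1)^{N+1}$. So the segment can be deformed to $\gamma_+$.

If $\theta=0$, first convolve the correlation measure with a narrow Gaussian. This inserts a factor $\exp(\varepsilon\sum_a(v_a-u_a)^2)$, and Fourier inversion holds on vertical lines. By \eqref{eq:crude}, $\widehat\cI$ grows at most exponentially in $|v|$, while $\Re v=O(\log|\Im v|)$ at the ends of $\gamma_+$. So the lines can be deformed to $\gamma_+$. There the inserted factor is bounded uniformly for $\varepsilon\le1$. Step 2 allows us to let $\varepsilon\to0$, locally uniformly in $x$.
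\end{proof}

\subsection{Summation}

For $r\ge0$, $x\in\X^r$ and $s\in\X'$, let
\[ J_r(x;s)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{(\X\cap(s,\infty))^k}\rho_{r+k}(x,y)\,dy, \]
where $dy$ is the reference measure on $\X^k$. By inclusion--exclusion, this is the density of having particles at $x_1,\dots,x_r$ and no other particle above $s$. So $J_0(s)=\PP(\xi_1\le s)$, and the density of $(\xi_1,\dots,\xi_r)$ at $x_1>\dots>x_r$ is $J_r(x;x_r+\theta h/2)$. By the Bonferroni inequalities, truncating the series causes an error no larger than the first omitted term.

In both models $\int_{\X\cap(s,\infty)}e^{-yc}\,dy=e^{-sc}h/g(hc)$ for $\Re c>0$. Accordingly, for $r+k$ pairs of variables, put
\[ \cE=\prod_{a>r}\frac{hc_a}{g(hc_a)},\qquad\Omega_k=\cC(z,w)\,e^{p_3/3}\prod_{a\le r}e^{-x_ac_a}\prod_{a>r}\frac{e^{-sc_a}}{c_a}. \]
Let $\Phi_j$ be the coefficient of $h^j$ in $\cR\cE$, and set
\[ J_{r,j}(x;s)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_\infty\Omega_k\Phi_j. \]
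By Cauchy's theorem this does not depend on $L$.

\begin{proposition}\label{prop:sum}
Fix $r,m\ge0$ and $B>0$, and let $L=(B\log N)^{1/3}$. If $M$ is a sufficiently large constant, then for $x_1,\dots,x_r,s>-L$,
\[ \Big|J_r(x;s)-\sum_{j<M}h^jJ_{r,j}(x;s)\Big|\le N^{-m-1}\prod_{a\le r}e^{-x_a/L}. \]
\end{proposition}

\begin{proof}
We suppress the factor $\prod_{a\le r}e^{-x_a/L}$, which is present in every bound. Writing $1/(z-w)=\int_0^\infty e^{-tz}e^{tw}dt$, Gram's inequality gives $|\cC(z,w)|\le(L/2)^{r+k}$. On the contours, $|e^{z^3/3}|\le2e^{-(\Im z)^2/L}$, the same holds for $e^{-w^3/3}$, and $|e^{-sc_a}/c_a|\le e^2L$. Hence, with an absolute constant $C_0$,
\begin{equation}\label{eq:abs}
\int_\infty|\Omega_k|\le(C_0L^3)^{r+k},\qquad\int_\infty|\Omega_k\Phi_j|\le C\big((k+1)L\big)^{4j}(C_0L^3)^{r+k}.
\end{equation}
The part of the second integral outside the range of $\int_T$ obeys the same bound with an extra factor $e^{-T^2/(2L)}$.

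Let $k_0=\lceil(\log N)^2\rceil$. For $k\le k_0$, Proposition \ref{prop:loc} shows that the $k$th term of $J_r$ is $\frac{(-1)^k}{k!}\int_T\Omega_k\cR\cE$, up to $O(e^{-(\log N)^5})$. In the range of $\int_T$, the function $\cR\cE$ is holomorphic and bounded on $|h|\le h_0$, by Lemma \ref{lem:R}. So $|\cR\cE-\sum_{j<M}h^j\Phi_j|\le C(h/h_0)^M\le N^{-M/4}$.

By \eqref{eq:abs}, three further errors are smaller than every power of $N$: the term $k=k_0$ of $J_r$, the terms $k\ge k_0$ of $J_{r,j}$, and the cost of replacing $\int_T\Omega_k\Phi_j$ with $\int_\infty\Omega_k\Phi_j$. The remaining error is at most
\[ N^{-M/4}\sum_k\frac{(C_0L^3)^{r+k}}{k!}=(C_0L^3)^r\,N^{C_0B-M/4}. \]
Since $C_0$ does not depend on $M$, we can make this as small a power of $N$ as we wish.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

For a polynomial $f$ in $p_1,p_2,\dots$, define
\[ \mathsf J_r[f](x;s)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_\infty\Omega_kf. \]
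The double integral formula for $K_{\Ai}$ shows that $\mathsf J_0[1]=F$, and that $\mathsf J_r[1](x;x_r)$ is the density of $(\fa_1,\dots,\fa_r)$. The reflection $(z,w)\mapsto(-w,-z)$ preserves $\int_\infty$ and $\Omega_k$. So $\mathsf J_r[f]=0$, term by term, if $f$ is odd under this reflection.

\subsection{Proof of Theorem \ref{thm:exp}}

\textbf{Step 1.} We prove \eqref{eq:main}. For $r=0$, average the integrand over permutations of $w$. Since $\cC$ is antisymmetric and $\cR$ is symmetric, this replaces $\prod_ah/g(hc_a)$ with $\cC(z,w)\cZ_0/k!$, and $\prod_a1/c_a$ with $\cC(z,w)/k!$. Therefore $J_{0,j}=\mathsf J_0[\widetilde f_j]$, where $\widetilde f_j$ is the coefficient of $h^j$ in $\cR\cZ_0$.

By Lemma \ref{lem:R}, $J_{0,j}=0$ for odd $j$. By Lemma \ref{lem:vir}, $J_{0,2j}=\cD_jF$ for $j\ge1$, with $\cD_j$ of the stated form. By Lemma \ref{lem:tails} these functions are bounded on $\R$. So Proposition \ref{prop:sum} gives \eqref{eq:main} for $s>-L$.

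Choose $B$ so large that $F$ and $\cD_1F,\dots,\cD_mF$ are $O(N^{-m-1})$ on $(-\infty,1-L]$. This is possible by Lemma \ref{lem:tails}. The case already proved gives $\PP(\xi_1\le s)\le Ch^{2m+2}$ at a point of $\X'\cap(-L,1-L]$, and hence for all $s\le-L$. This completes the proof of \eqref{eq:main}.

\textbf{Step 2.} We compute $\cD_1$. By \eqref{eq:R} and \eqref{eq:Z2},
\[ \widetilde f_2=t_5p_5+\tfrac12t_4^2p_4^2-Qp_1^2,\qquad Q=\frac\theta{12}+\frac12\sum_iq_i. \]
Now \eqref{eq:values} gives $\mathsf a=4t_4^2-t_5$ and $\mathsf b=2t_4^2-t_5-Q$. With \eqref{eq:q}, this is \eqref{eq:ab}, and $\mathsf a-\mathsf b\ge Q\ge c$.

\textbf{Step 3.} We prove \eqref{eq:lower}. We may assume that the supremum is at most $h^2$. Evaluate \eqref{eq:main} at points of $\X'$ near $0$ and near $1$. Since $F'>0$, this shows that $a_0=O(h^2)$ and $a_1-1=O(h^2)$. On $\X'\cap[0,1]$ we then have
\[ \PP(\xi_1\le s)-F(a_1s+a_0)=h^2\big(\mathsf as^2F'+\mathsf bF''\big)-(a_1-1)sF'-a_0F'+O(h^4). \]
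The analytic functions $F'$, $sF'$, $s^2F'$ and $F''$ are linearly independent, because $F''/F'\sim-2\sqrt s$ as $s\to\infty$. Since $|\mathsf a|+|\mathsf b|\ge c$, the explicit terms have supremum at least $ch^2$ on $[0,1]$. Their derivative is $O(h^2)$, so the same holds on $\X'\cap[0,1]$. \qed

\subsection{Proof of Theorem \ref{thm:tv}}

The lower bound follows from \eqref{eq:lower}, because $\PP([\fa_1]\le s)=F(s)$ for $s\in\X'$. The statement about $\rho_r$ follows from the treatment of the term $k=0$ in the proof of Proposition \ref{prop:sum}, with $L$ fixed and $M=3$, since $f_1$ is odd.

For the upper bound, note that $J_{r,0}=\mathsf J_r[1]$ and $J_{r,1}=\mathsf J_r[f_1]=0$. To handle larger $j$, expand each factor of $\cE$ as $1$ plus positive even powers of $hc_a$. Suppose that $l$ of the $k$ factors contribute a nonconstant term. By symmetry we may take these to be the first $l$, which turns $1/k!$ into $1/(l!\,(k-l)!)$. For these variables, $c^{2b-1}e^{-sc}=-\partial_y^{2b-1}e^{-yc}|_{y=s}$. So $J_{r,j}(x;s)$ is a finite linear combination of terms
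\[ \partial_y^\alpha\,\mathsf J_{r+l}[f_{j'}](x,y;s)\big|_{y_1=\dots=y_l=s}. \]

Let $W(x)=\exp(-c\,(x_r)_-^{3/2}-\sum_a(x_a)_+)$. It has bounded integral over $\{x_1>\dots>x_r\}$ for either reference measure. By Lemma \ref{lem:minor}, $|J_{r,j}(x;s)|\le CW(x)$ on this set when $|s-x_r|\le1$. Also
\[ \partial_s\mathsf J_r[1](x;s)=\mathsf J_{r+1}[1](x,s;s). \]
This vanishes at $s=x_r$. It also shows that the first two derivatives of $\mathsf J_r[1]$ in all variables are $O(W)$.

Let $\mathfrak p(x)=\mathsf J_r[1](x;x_r)$. By Proposition \ref{prop:sum}, the density of $(\xi_1,\dots,\xi_r)$ at $x_1>\dots>x_r>-L$ is
\[ \mathfrak p(x)+O\Big(h^2W(x)+N^{-1}\prod_ae^{-x_a/L}\Big). \]
The density of $([\fa_1],\dots,[\fa_r])$ at the same point is $\mathfrak p(x)+O(h^2W(x))$, by the midpoint rule if $\theta=1$. So the two densities differ by $O(h^2)$ in $L^1$ on this set.

It remains to show that $([\fa_1],\dots,[\fa_r])$ lies outside this set with probability $O(h^2)$. For large $B$, Lemma \ref{lem:tails} gives $\PP(\fa_r\le1-L)\le1/N$. The density $\mathfrak p$ vanishes when $x_a=x_{a+1}$, and its gradient is $O(W)$. Hence $\PP(\fa_a-\fa_{a+1}\le h)=O(h^2)$ for $a<r$, which bounds the probability of a tie after rounding. \qed

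\appendix

\section{Integrals for the Airy Point Process}\label{app}

\begin{lemma}\label{lem:tails}
We have $F'>0$, and $F''/F'\sim-2\sqrt s$ as $s\to\infty$. For fixed $b,r\ge1$,
\[ |F^{(b)}(s)|\le Ce^{-cs_-^3-s_+},\qquad\PP(\fa_r\le s)\le Ce^{-cs_-^3}. \]
\end{lemma}

\begin{proof}
By \cite{TW}, $F(s)=\exp(-\int_s^\infty(x-s)\mathsf q(x)^2dx)$, where $\mathsf q''=x\mathsf q+2\mathsf q^3$ and $\mathsf q\sim\Ai$ at $+\infty$. By \cite{HM}, $\mathsf q(x)\sim\sqrt{-x/2}$ at $-\infty$. The equation then shows that $\mathsf q'$ grows at most polynomially at $-\infty$ and decays faster than exponentially at $+\infty$. The claims about $F$ follow by differentiation.

By \cite{RRV}, $-\fa_r$ has the law of the $r$th lowest Dirichlet eigenvalue of $-\partial_x^2+x+\sqrt2\,b'(x)$ on $(0,\infty)$, where $b'$ is white noise. Take smooth unit vectors $\varphi_1,\dots,\varphi_r\in L^2$ with disjoint supports in $(0,\frac12)$. For large $t$, the quadratic form at $t^{-1/2}\varphi_a(x/t)$ is Gaussian, with mean at most $t/2+1$ and variance at most $C/t$. The min--max principle gives $\PP(-\fa_r\ge t)\le re^{-ct^3}$.
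\end{proof}

The next lemma uses Virasoro constraints, in the spirit of Adler, Shiota and van Moerbeke \cite{ASvM}. Its conclusion has the linear form observed by Bornemann \cite{Bor}.

\begin{lemma}\label{lem:vir}
For every nonconstant monomial $f$ in $p_1,p_2,\dots$, the function $\mathsf J_0[f]$ is a finite linear combination of functions $s^aF^{(b)}(s)$ with $b\ge1$. In particular,
\begin{equation}\label{eq:values}
\mathsf J_0[p_1^2]=F'',\qquad\mathsf J_0[p_5]=-s^2F'-F'',\qquad\mathsf J_0[p_4^2]=8s^2F'+4F''.
\end{equation}
\end{lemma}

\begin{proof}
Averaging over permutations of $w$ gives
\[ \mathsf J_0[f]=\sum_k\frac{(-1)^k}{k!^2}\int_\infty\cC(z,w)^2\,e^{p_3/3-sp_1}f. \]
So $\mathsf J_0[p_1^b]=(-\partial_s)^bF$. For $j\ge-1$, let $\mathcal X_j=\sum_a(z_a^{j+1}\partial_{z_a}+w_a^{j+1}\partial_{w_a})$. Then $\mathcal X_jp_l=l\,p_{l+j}$, where $p_0=0$. Cauchy's identity gives $\operatorname{div}\mathcal X_j+\mathcal X_j\log\cC^2=\sum_{l=0}^jp_lp_{j-l}$. Integration by parts yields
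\[ \mathsf J_0\Big[\Big(p_{j+3}-sp_{j+1}+\sum_{l=0}^jp_lp_{j-l}\Big)f+\mathcal X_jf\Big]=0. \]
This expresses every monomial containing some $p_l$ with $l\ge2$ through nonconstant monomials of lower degree in $(z,w)$. The first claim follows by induction.

The choices $(j,f)=(0,1)$ and $(2,1)$ give $\mathsf J_0[p_3]=-sF'$ and the value of $\mathsf J_0[p_5]$. The choices $(-1,p_4)$ and $(1,p_4)$ give $\mathsf J_0[p_2p_4]=4sF'$ and $\mathsf J_0[p_4^2]=s\,\mathsf J_0[p_2p_4]-4\,\mathsf J_0[p_5]$.
\end{proof}

\begin{lemma}\label{lem:minor}
Fix a monomial $f$, an integer $r\ge1$ and a multi-index $\alpha$. For $s\in\R$ and $x_1,\dots,x_r\ge s-2$,
\[ |\partial_x^\alpha\mathsf J_r[f](x;s)|\le C\exp\Big(-cs_-^{3/2}-\sum_a(x_a)_+\Big). \]
\end{lemma}

\begin{proof}
Take a parameter $\epsilon_j$ for each $p_j$ in $f$. Let $\Xi$ be a Taylor polynomial in $\epsilon$, of sufficiently high degree, of $\exp\sum_j\epsilon_j(z^j-w^j)$. Put
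\[ K(x,y)=\int_\infty\frac{e^{z^3/3-xz}}{e^{w^3/3-yw}}\,\frac{\Xi}{z-w}. \]
Then $\mathsf J_r[f]$ is a derivative at $\epsilon=0$ of the Fredholm minor
\[ \det\begin{pmatrix}K(x_a,x_b)&-K(x_a,\cdot)\\K(\cdot,x_b)&1-K\end{pmatrix}_{\C^r\oplus L^2(s,\infty)}. \]
By Cauchy's estimates it suffices to bound this determinant for $|\epsilon_j|\le1$. Applying $\partial_x^\alpha$ produces a finite sum of such determinants, with the first $r$ rows and columns differentiated.

The polynomial $\Xi-1$ is divisible by $z-w$. So $K-K_{\Ai}$ is a finite sum of products of derivatives of $\Ai$. Multiply the $a$th row by $e^{(x_a)_+}$, for each $a\le r$. By the standard bounds on $\Ai$ and its derivatives, the resulting operator is $1\oplus(1-K_{\Ai})$ plus an operator $R$ of bounded rank $l_0$, with $\|R\|\le C(1+s_-)^C$.

Expand in principal minors in an eigenbasis of $0\oplus K_{\Ai}$, whose eigenvalues $\lambda_j$ lie in $[0,1]$. The determinant is bounded by
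\[ \sum_{|I|\le l_0}|\det R_I|\prod_{j\notin I}(1-\lambda_j)\le\sum_{l\le l_0}\|{\textstyle\bigwedge^l}R\|_1\,e^{l-\tr K_{\Ai}}\le(1+e\|R\|)^{l_0}e^{-\tr K_{\Ai}}. \]
The lemma follows, since $\tr K_{\Ai}=\int_s^\infty K_{\Ai}(x,x)\,dx\ge cs_-^{3/2}$.
\end{proof}

\end{document}
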